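\documentclass[12pt]{iopart}
\usepackage{amssymb}
\usepackage{amstext}

\begin{document}

\title[Extended pairs do not condense out of the Mott insulator]{Extended pairs do not condense out of the Mott insulator in the Bose-Hubbard model with occupation dependent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider lattice bosons whose tunneling and on-site interaction depend on the site occupation. The Mott insulator with one particle per site has been predicted to melt continuously into a superfluid of spatially extended pairs, but the competition with phase separation was left undecided. We prove that the predicted transition does not occur. Neglecting empty sites, as in the prediction, we solve the pair problem exactly and show that a dense liquid has a strictly lower energy per particle than the pair. The insulator is therefore destroyed while the pair gap is still open. On the cubic lattice this holds for all positive tunneling amplitudes and for every bound pair with at least half of its weight off site. If tunneling grows with occupation, it holds in all dimensions $d\ge2$, for bond-centered pairs and across the resonance with site-centered pairs. For tightly bound bond-centered pairs we locate the true boundary to within six per cent of the binding energy, and find that the filling is at least $1.525$ where the first pair was expected to appear. Finally, we prove that the pair transition remains absent at strong coupling when empty sites are included.
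\end{abstract}

\maketitle

\section{Introduction}

The transition between a superfluid and a Mott insulator is one of the best understood phenomena in optical lattices \cite{fisher,jaksch,greiner}. When the interaction is strong enough to deform the Wannier orbitals, the parameters of the Bose-Hubbard model acquire a dependence on the site occupation \cite{luehmann}. This dependence has been measured for the interaction \cite{will} and for the tunneling \cite{juergensen}, and it can be engineered by periodic driving \cite{meinert}. The resulting non-standard Hubbard models are reviewed in Refs.~\cite{rev1,rev2}.

Dutta, Eckardt, Hauke, Malomed and Lewenstein \cite{dutta} found that two particles added to the Mott insulator at unit filling can then form a bound pair on neighboring sites. Their main prediction is a continuous transition to a superfluid of these extended pairs, located where the pair gap closes. They also noted that, in leading order, a domain of doubly occupied sites has the same energy per particle as the pair condensate. For this reason they could not decide between pair superfluidity and phase separation.

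The same competition is known from other Bose systems \cite{nozieres}. The closest case is that of hard-core bosons with correlated hopping on the square lattice. There a pair condensate was predicted in mean-field theory \cite{bendjama}, but numerical work found phase separation unless a nearest-neighbor repulsion is added \cite{schmidt}. Clustering has been found numerically in a chain with correlated hopping \cite{stasinska}, and first-order Mott transitions in a model with three-body attraction \cite{safavi}. These studies concern other Hamiltonians at selected parameter values. To our knowledge, the question raised in Ref.~\cite{dutta} has remained open.

Here we show by exact inequalities that the predicted transition never takes place. The state which defeats the pairs is neither of the two compared in Ref.~\cite{dutta}. It is a coherent liquid at non-integer filling, in which every added particle assists the tunneling of several others. Our proof needs no expansion in the tunneling amplitudes of the added particles and no ansatz for the orbitals.

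In section \ref{model} we define the model and the boundary of the Mott phase. Section \ref{pair} contains the exact solution for one pair. In section \ref{main} we prove that the Mott phase ends before the pairs can condense. In section \ref{limit} we turn to the perturbative limit of bond-centered pairs and bound the true boundary from both sides. Particle-hole fluctuations of the Mott background are controlled in section \ref{holes}.

\section{The Bose-Hubbard model}\label{model}

We take a periodic hypercubic lattice of side $L\ge6$, dimension $d\ge2$ and coordination number $z=2d$. The Hamiltonian is
\begin{equation}\label{ham}
H=-\sum_{i}\sum_{j\sim i}\hat b_i^\dagger\hat b_j\,J_{\hat n_i,\hat n_j}
+\frac12\sum_iU_{\hat n_i}\hat n_i(\hat n_i-1),
\end{equation}
where $j\sim i$ runs over the neighbors of $i$ and $J_{n,n'}=J_{n'-1,n+1}>0$. Occupations are cut off at an arbitrary $n_{\max}\ge3$.

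Let $m_i=n_i-1$ count the particles in excess of the Mott state $|M\rangle=|\{n_i=1\}\rangle$. We write $N=\sum_im_i$ and $\rho=N/L^d$, and we measure the chemical potential from $U_2$ by setting $\nu=\mu-U_2$. Four parameters will matter:
\begin{equation}
t_1=2J_{1,2},\quad t_2=\sqrt6J_{2,2},\quad t_3=3J_{2,3},\quad \Delta=3U_3-2U_2 .
\end{equation}
The first three are the amplitudes of the processes $(1,2)\leftrightarrow(2,1)$, $(2,2)\leftrightarrow(3,1)$ and $(2,3)\leftrightarrow(3,2)$ on a bond. The last is the energy needed to bring two extra particles onto one site.

Creating a hole, i.e., an empty site, costs an energy of order $U_2$. The pair analysis of Ref.~\cite{dutta} neglects holes, and until section \ref{holes} we do the same. Thus we study the projection $K$ of $H-U_2\hat N$ onto the states with all $n_i\ge1$. Let $E_N$ be its lowest eigenvalue with $N$ extra particles, so that $E_0=0$. The Mott state is a ground state of $K-\nu\hat N$ exactly for $\nu\le\nu_c$, where
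\begin{equation}\label{nuc}
\nu_c=\min_{N\ge1}\frac{E_N}{N}.
\end{equation}
The gaps for adding one and two particles close at
\begin{equation}
\nu_1=E_1=-zt_1,\qquad \nu_2=\lim_{L\to\infty}\frac{E_2}{2}.
\end{equation}
A continuous transition by condensation of bound pairs requires $\nu_2<\nu_1$ and $\nu_c\to\nu_2$ for $L\to\infty$. All our bounds on $\nu_c$ hold for every $L$.

\section{Bound pairs on top of the Mott insulator}\label{pair}

We begin with two extra particles at zero total momentum. Let $\psi(r)$ be the amplitude for separation $r\ne0$, and $\chi$ the amplitude for both to share a site. We write the energy as $-2zt_1\lambda$ and define $\psi(0)=t_2\chi/t_1$. With $e$ running over the $z$ unit vectors, the Schr\"odinger equation reads
\begin{equation}\label{schr}
\lambda\psi(r)=\frac1z\sum_e\psi(r+e)\quad(r\ne0),\qquad
(\Delta+2zt_1\lambda)\chi=t_2\sum_e\psi(e).
\end{equation}
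For $\lambda>1$ the first equation is solved by $\psi(r)=\langle\lambda^{-\tau}\rangle_r$. Here $\tau$ is the time at which a simple random walk started at $r$ first reaches the origin. For a walk on the infinite lattice started next to the origin, let $p_k$ be the probability of $\tau=k$, and put
\begin{equation}
\Phi(\lambda)=\sum_{k\ge1}p_k\lambda^{-k},\qquad p=\sum_{k\ge1}p_k .
\end{equation}
We have $p_1=1/z$ and $p_2=0$, while $p$ is the return probability of the walk. The second equation in (\ref{schr}) becomes
\begin{equation}\label{root}
\Phi(\lambda)=\frac{t_1(\Delta+2zt_1\lambda)}{zt_2^2}.
\end{equation}

The left side decreases with $\lambda$ and the right side increases. Hence there is at most one root $\lambda>1$, and it exists if and only if
\begin{equation}\label{bind}
t_1(\Delta+2zt_1)<p\,zt_2^2 .
\end{equation}
On a finite lattice, a root of the corresponding equation gives a positive eigenvector, which is the ground state by the Perron-Frobenius theorem. The finite-lattice $\Phi(\lambda)$ converges for every $\lambda>1$, and the trial state with constant $\psi(r\ne0)$ and $\chi=0$ gives $\nu_2\le\nu_1$. It follows that $\nu_2=-zt_1\lambda$ if (\ref{bind}) holds, and $\nu_2=\nu_1$ otherwise. In the rest of this section and in the next one the pair is assumed to be bound, $\lambda$ denotes the root, and $\Phi=\Phi(\lambda)$.

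The structure of the pair is described by two positive numbers,
\begin{equation}\label{theta}
\theta=\frac{|\nu_2|}{\Delta+2|\nu_2|}=\frac{t_1^2\lambda}{t_2^2\Phi},\qquad
\bar\tau=\frac1\Phi\sum_kkp_k\lambda^{-k}\ge1 .
\end{equation}
By the Hellmann-Feynman theorem, the probability that the two particles share a site is $Z=2\,\partial\nu_2/\partial\Delta$. The logarithmic derivative of Eq.~(\ref{root}) gives $(1-Z)/(\Delta+2|\nu_2|)=\bar\tau Z/(2|\nu_2|)$, or
\begin{equation}\label{weight}
Z=\frac{2\theta}{2\theta+\bar\tau}.
\end{equation}
We call the pair \emph{extended} if $Z\le1/2$. For $\Delta\ge0$ one has $\theta\le1/2$, so the bond-centered pairs of Ref.~\cite{dutta} are always extended.

We will need one estimate on $\Phi$. A walk started at $(1,0,\dots,0)$ cannot reach the origin before its first coordinate has vanished. Let $\varphi\in(0,1)$ be the generating function of that earlier time, so that $\Phi\le\varphi$. Conditioning on the first step gives $z\lambda\varphi=1+(z-2)\varphi+\varphi^2$. Since $(1-\varphi)^2/\varphi$ decreases on $(0,1)$, we obtain
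\begin{equation}\label{walk}
\lambda-1=\frac{(1-\varphi)^2}{z\varphi}\le\frac{(1-\Phi)^2}{z\Phi}.
\end{equation}

\section{Absence of the insulator to pair superfluid transition}\label{main}

We can now state the main result. \emph{Let the pair be bound, and suppose that either}
\begin{enumerate}
\item[(a)] \emph{$d\ge2$, $J_{2,3}\ge J_{2,2}$ and $\Delta\ge-4\sqrt z\,J_{2,2}$, or}
\item[(b)] \emph{$d\ge3$ and the pair is extended.}
\end{enumerate}
\emph{Then there is a $\delta>0$, depending only on $z$, $t_1$, $t_2$, $t_3$ and $\Delta$, such that}
\begin{equation}\label{result}
\nu_c\le\nu_2-\delta .
\end{equation}
The condition $J_{2,3}\ge J_{2,2}$ holds for the amplitudes of Ref.~\cite{dutta}, because the orbitals broaden with occupation. Case (a) thus covers their regime of bond-centered pairs. It also covers their resonant regime $|\Delta|\lesssim J_{2,2}$, where pairs occupy both sites and bonds. Case (b) shows that in three dimensions no other choice of positive amplitudes can rescue the extended pairs.

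For the proof we use the Gutzwiller state \cite{gutz} in which each site is in the state proportional to $|n=1\rangle+x|n=2\rangle+y|n=3\rangle$, with $x,y>0$. Its expectation value of $K-\nu_2\hat N$ per site is
\begin{equation}\label{gw}
f=\frac{zt_1\lambda\,(x^2+y^2/\theta)}{1+x^2+y^2}
-\frac{zx^2(t_1+2t_2y+t_3y^2)}{(1+x^2+y^2)^2}.
\end{equation}
Since $K\ge\nu_c\hat N$, it is enough to find $x$ and $y$ with $f<0$. Then (\ref{result}) holds with $\delta$ equal to $|f|$ divided by the density of extra particles in this state.

Set $\alpha=y\sqrt{\lambda/\theta}$. By Eq.~(\ref{theta}), the inequality $f<0$ is equivalent to
\begin{equation}
\Big(\lambda+\frac{\alpha^2}{x^2}\Big)\Big(1+\frac{\theta\alpha^2}{\lambda}+x^2\Big)
<1+\frac{2\alpha}{\sqrt\Phi}+\frac{t_3\theta\alpha^2}{t_1\lambda}.
\end{equation}
After minimizing the left side over $x$, it remains to find an $\alpha>0$ with
\begin{equation}\label{goal}
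\Big(\sqrt{\lambda+\theta\alpha^2}+\alpha\Big)^2
<1+\frac{2\alpha}{\sqrt\Phi}+\frac{t_3\theta\alpha^2}{t_1\lambda}.
\end{equation}

Let us first treat case (a). We claim that $\theta\le3/2$. From $\Phi\ge1/(z\lambda)$ and Eq.~(\ref{theta}) we have $\nu_2^2\ge z\theta t_2^2$. If $\theta>3/2$, this gives $|\nu_2|>3\sqrt zJ_{2,2}$. Then $\Delta=(1/\theta-2)|\nu_2|<-4\sqrt zJ_{2,2}$, contrary to the assumption. Together with $J_{2,3}\ge J_{2,2}$, the claim implies
\begin{equation}\label{t3}
t_3\ge t_2\sqrt\theta=t_1\sqrt{\lambda/\Phi}.
\end{equation}
Now choose $\alpha=\sqrt{\lambda-1}$ and put $R=\sqrt\lambda+\alpha$, so that $R-1/R=2\alpha$. For $z\ge4$, Eq.~(\ref{walk}) gives $2\alpha\le\Phi^{-1/2}-\Phi^{1/2}$, and hence $R\le\Phi^{-1/2}$. By strict concavity of the square root,
\begin{equation}
\Big(\sqrt{\lambda+\theta\alpha^2}+\alpha\Big)^2<R^2+\frac{\theta\alpha^2R}{\sqrt\lambda}
=1+2\alpha R+\frac{\theta\alpha^2R}{\sqrt\lambda}.
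\end{equation}
Inserting $R\le\Phi^{-1/2}$ and then Eq.~(\ref{t3}) yields (\ref{goal}).

In case (b) we discard the positive term containing $t_3$. We choose $\alpha=X\sqrt\Phi/2$ with $X=(1-\Phi)/[\Phi(1+\theta)]$. As $\alpha^2<X$, inequality (\ref{goal}) holds if $\lambda$ is smaller than
\begin{eqnarray}
\big(\sqrt{1+X}-\alpha\big)^2-\theta\alpha^2
&=&1+X-X\sqrt{\Phi(1+X)}+\frac{1-\theta}{4}\Phi X^2\nonumber\\
&\ge&1+\frac{1-\Phi}{2}X-\frac{1+\theta}{4}\Phi X^2\nonumber\\
&=&1+\frac{(1-\Phi)^2}{4\Phi(1+\theta)},
\end{eqnarray}
where we used $\sqrt u\le(1+u)/2$. By Eq.~(\ref{weight}), an extended pair has $2\theta\le\bar\tau$. It therefore suffices to show
\begin{equation}\label{rw}
(4+2\bar\tau)(\lambda-1)<\frac{(1-\Phi)^2}{\Phi},
\end{equation}
which is a property of the random walk alone.

In three dimensions $p=0.3405\ldots$ \cite{watson}. Projecting the walk onto its first three coordinates shows that $p\le0.35$ for all $d\ge3$. With $p_1\le1/6$ and $p_2=0$ we get $6\lambda\Phi\le1+1.1/\lambda^2$. Since $(\lambda-1)/\lambda^2\le1/4$,
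\begin{equation}\label{num}
6(\lambda-1)\lambda\Phi+2p\le\lambda-1+0.275+0.7<\lambda .
\end{equation}
Next, Bernoulli's inequality $(k-1)(\lambda-1)\le\lambda^{k-1}-1$, multiplied by $p_k\lambda^{1-k}$ and summed over $k$, gives $(\lambda-1)(\bar\tau-1)\lambda\Phi\le p-\lambda\Phi$. Combining this with (\ref{num}),
\begin{equation}
(4+2\bar\tau)(\lambda-1)\le6(\lambda-1)+\frac{2p}{\lambda\Phi}-2
<\frac1\Phi-2<\frac{(1-\Phi)^2}{\Phi}.
\end{equation}
This proves (\ref{rw}) and completes the proof of (\ref{result}).

The result also restricts the state that replaces the insulator. \emph{For $\nu_c<\nu\le\nu_2-\delta/2$, in every ground state a mean fraction of at least $q_0$ of the extra particles has two or more other extra particles within a distance $\ell$. Here $q_0>0$ and $\ell$ do not depend on $\nu$ or $L$.} The neighboring phase is thus not a dilute gas of pairs, however close to the boundary one goes.

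To see this, fix $N$ and cut the lattice into boxes of side at most $\ell$, measuring distances in the maximum norm. The tunneling on a cut bond is bounded below by $-C(m_i+m_j)$, where $C$ denotes constants independent of $L$ and $\ell$. Averaged over translations of the boxes, these terms contribute at least $-CN/\ell$. The Hamiltonian of a box is a restriction of $K$ on an arbitrarily large lattice. Its energy per particle is therefore at least $\nu_2$ if it holds one or two extra particles, and at least $\nu_2-C$ otherwise. If $q$ is the mean fraction of particles in boxes of the second kind, we find $\langle K\rangle/N\ge\nu_2-C/\ell-Cq$. A ground state at $\nu>\nu_c$ has $\langle K\rangle/N<\nu\le\nu_2-\delta/2$. Taking $\ell\ge4C/\delta$ gives $q\ge\delta/(4C)$.

The result says nothing against site-centered pairs at large negative $\Delta$. Those are analogous to the dimers of attractive bosons with a three-body constraint, for which a pair superfluid has been found numerically \cite{daley,bonnes}. By case (a), on the cubic lattice with $J_{2,3}\ge J_{2,2}$ they can be the first instability only if $2U_2-3U_3>4\sqrt6J_{2,2}\approx9.8J_{2,2}$.

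\section{Limit of bond-centered pairs}\label{limit}

Having excluded the pair transition, we ask how far away the true boundary lies. We do so in the approximation in which the transition was predicted, where triply occupied sites are eliminated in second-order perturbation theory. The extra particles are then hard-core bosons $\hat c_i$. In a virtual process, one of them hops onto an occupied neighbor $i$, and one then hops from $i$ to any free neighbor. With $J_{\rm eff}=t_2^2/\Delta>0$ this gives
\begin{equation}\label{keff}
K_{\rm eff}=-t_1\sum_i\hat c_i^\dagger\hat S_i-J_{\rm eff}\sum_i\hat m_i\hat S_i^\dagger\hat S_i,
\qquad \hat S_i=\sum_{j\sim i}\hat c_j .
\end{equation}
In this section all quantities refer to $K_{\rm eff}$, and $t_1=0$ is allowed. We define $\kappa=t_1/(zJ_{\rm eff})$ and the binding energies per particle $B_2=\nu_1-\nu_2$ and $B_c=\nu_1-\nu_c$. \emph{For $0\le\kappa<1$ one has}
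\begin{equation}\label{b2}
B_2\le z(1-\kappa)^2J_{\rm eff},\qquad B_-\le B_c\le B_+,
\end{equation}
\emph{where}
\begin{equation}\label{bpm}
B_-=\frac{z^3(1-\kappa)^2}{4(z-1)}J_{\rm eff},\qquad
B_+=J_{\rm eff}\max_{k=0,\dots,z}k\,[1+z(1-\kappa)-k].
\end{equation}
In particular, $B_c$ exceeds $B_2$ at least by the factor $z^2/[4(z-1)]$. This factor is $9/5$ on the cubic lattice and $4/3$ on the square lattice.

For $t_1>0$ the two-particle problem is again the first equation in (\ref{schr}), now with $\psi(0)=\psi(e)/\kappa$. A bound pair thus obeys $\Phi(\lambda)=\kappa$, and Eq.~(\ref{walk}) gives the bound on $B_2=zt_1(\lambda-1)$. For $t_1=0$ the ground state is the uniform superposition of pairs on bonds, and $B_2=zJ_{\rm eff}$ exactly.

For the lower bound on $B_c$, take the product state with $\langle\hat m_i\rangle=\rho_0$ and $\langle\hat c_i\rangle=\sqrt{\rho_0(1-\rho_0)}$. It has $\langle\hat S_i^\dagger\hat S_i\rangle=z\rho_0+z(z-1)\rho_0(1-\rho_0)$, so its binding energy per particle is
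\begin{equation}\label{brho}
B(\rho_0)=zJ_{\rm eff}\,\rho_0\,[z(1-\kappa)-(z-1)\rho_0].
\end{equation}
The maximum equals $B_-$ and is reached at $\rho_*=z(1-\kappa)/[2(z-1)]$.

For the upper bound we use a standard identity. A real symmetric matrix $A$ with non-positive off-diagonal elements satisfies
\begin{equation}
\langle\psi|A|\psi\rangle=\sum_a\Big(\sum_bA_{ab}\Big)|\psi_a|^2
+\frac12\sum_{a\ne b}|A_{ab}|\,|\psi_a-\psi_b|^2,
\end{equation}
so it is bounded below by the diagonal matrix of its row sums. In the Fock basis, an extra particle with $k$ extra particles on neighboring sites contributes $-t_1(z-k)-J_{\rm eff}\,k(1+z-k)$ to the row sum of $K_{\rm eff}$. With $\hat k_i=\sum_{j\sim i}\hat m_j$ we obtain
\begin{equation}\label{row}
K_{\rm eff}-\nu_1\hat N\ge-J_{\rm eff}\sum_i\hat m_i\hat k_i\,[1+z(1-\kappa)-\hat k_i]\ge-B_+\hat N .
\end{equation}
This proves (\ref{b2}).

The two estimates also bound the ground-state density at $\nu=\nu_1-B$. The ground-state energy of $K_{\rm eff}-\nu\hat N$ per site is at most $-\rho_0[B(\rho_0)-B]$ and at least $-\rho(B_+-B)$. Hence
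\begin{equation}\label{dens}
\rho\ge\rho_0\,\frac{B(\rho_0)-B}{B_+-B}\quad(B<B_+),\qquad \rho=0\quad(B>B_+).
\end{equation}
At fixed $\kappa$ we have $B_+/B_-=1+O(1/z)$. Choosing $\rho_0=\rho_*$, we see that the transition becomes discontinuous in the limit $z\to\infty$. The density then jumps from zero to at least $(1-\kappa)/2$ at $B/(z^2J_{\rm eff})=(1-\kappa)^2/4$.

Let us evaluate the bounds on the cubic lattice at $t_1=0$, where the pairs are most tightly bound. The pair gap closes at $\mu=U_2-6J_{\rm eff}$, which is the boundary given in Ref.~\cite{dutta}. The true boundary $\mu_c=U_2+\nu_c$ obeys
\begin{equation}
U_2-12J_{\rm eff}\le\mu_c\le U_2-10.8J_{\rm eff}.
\end{equation}
At $\mu=U_2-6J_{\rm eff}$, Eq.~(\ref{dens}) with $\rho_0=0.7$ gives $\rho\ge0.7\times4.5/6=0.525$. More than half of the sites are already doubly occupied there.

Small clusters do not drive this transition either. For integer $k$ one has $k(7-k)\le2k+6$. By Eq.~(\ref{row}), a binding energy of $10.8J_{\rm eff}$ therefore requires an average of at least $2.4$ neighbors per extra particle. Up to five sites of the cubic lattice have an average of at most two neighbors among themselves.

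Equation (\ref{brho}) explains the tie found in Ref.~\cite{dutta}. At $t_1=0$ it gives $B(1)=zJ_{\rm eff}=B_2$. But $\rho_0=1$ is the one nonzero density at which all assisted tunneling is blocked, and diluting the domain to $\rho_0=3/5$ raises its binding energy per particle by $80\%$. This is in line with the numerical finding of Ref.~\cite{schmidt} that correlated hopping binds more than two bosons.

\section{Particle-hole fluctuations}\label{holes}

Finally, we return to the full Hamiltonian (\ref{ham}). Holes change the total energy by an extensive amount, so we have to control energy differences uniformly in $L$ and $N$. Let $\mathcal E_N$ be the lowest eigenvalue of $H-U_2\hat N$ at fixed $N$. Write the on-site energy as $U_nn(n-1)/2=U_2m+v(m)$, so that $v(-1)=U_2$, $v(0)=v(1)=0$ and $v(2)=\Delta$. We assume
\begin{equation}\label{rep}
v(m+1)-v(m)\ge-U_2/4\qquad(m\ge0),
\end{equation}
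i.e., adding a particle to an occupied site costs at least $3U_2/4$. Let $\bar t$ be the largest tunneling matrix element, and $t_h$ the largest one that increases the number of holes.

\emph{There are constants $\eta,C>0$, depending only on $d$ and $n_{\max}$, such that for $\bar t\le\eta U_2$ and all $L$}
\begin{equation}\label{full}
\Big|\min_{N\ge1}\frac{\mathcal E_N-\mathcal E_0}{N}-\nu_c\Big|\le C\frac{\bar t\,t_h}{U_2},\qquad
\Big|\frac{\mathcal E_2-\mathcal E_0}{2}-\frac{E_2}{2}\Big|\le C\frac{\bar t\,t_h}{U_2}.
\end{equation}
The margin $\delta$ in (\ref{result}) does not depend on $U_2$ at fixed $\Delta$. In cases (a) and (b), the Mott phase of the full model therefore ends before its pair gap closes, as soon as also $U_2>2C\bar t\,t_h/\delta$.

To prove (\ref{full}) we interpolate with $H(s)=V+T_0+sT_1$, $0\le s\le1$. Here $V=\sum_iv(\hat m_i)$, $T_1$ contains the hops that change the number of holes, and $T_0$ all other hops. The lowest eigenvalues are denoted by $\mathcal E_N(s)$. Below, the value of $C$ may change from line to line.

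At $s=0$ the number $h$ of holes is conserved. Their hopping contributes at least $-z\bar th$. With the holes frozen, the other terms are $hU_2$ plus a restriction of $K$ with $N+h$ extra particles. Since (\ref{rep}) implies $\nu_c\ge-U_2/4-C\bar t$, the energy is at least
\begin{equation}
\nu_c(N+h)+h(U_2-z\bar t\,)\ge\nu_cN+h(3U_2/4-C\bar t\,).
\end{equation}
For small $\eta$ this is at least $\nu_cN$. For $N\le2$ and $h\ge1$ it is positive, whereas $E_N\le0$. Hence
\begin{equation}\label{szero}
\mathcal E_0(0)=0,\qquad\mathcal E_2(0)=E_2,\qquad\min_{N\ge1}\mathcal E_N(0)/N=\nu_c .
\end{equation}

For fixed $s$, consider next $G_u=V+U_2\hat N/2+u(T_0+sT_1)$ with $0\le u\le1$. Let $Q$ count the sites with $n_i\ne1$. By (\ref{rep}), $G_0\ge U_2Q/2$. We use two known results.

The first is the stability of a gapped product state under weak local perturbations \cite{yarotsky}. For small $\eta$, $G_u$ has a unique ground state $\Omega_u$ with a gap of at least $U_2/4$, for all $L$. By continuity in $u$, this state has $N=0$.

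The second is the spectral flow \cite{hw,bmns,nsy}. Fix a real, even, rapidly decaying function $w$ with unit integral, whose Fourier transform vanishes for $|\omega|\ge1/4$. For an operator $A$ put
\begin{equation}
\bar A=\int d\sigma\,w(\sigma)\,e^{i\sigma G_u/U_2}Ae^{-i\sigma G_u/U_2}.
\end{equation}
Then there are unitaries $W_u$, commuting with $\hat N$, such that $W_0=1$, $W_u|M\rangle=\Omega_u$ and
\begin{equation}\label{flow}
\partial_u(W_u^\dagger G_uW_u)=W_u^\dagger\,\overline{\partial_uG_u}\,W_u .
\end{equation}
If $A$ acts within distance two of a site, then $W_u^\dagger\bar AW_u$ can be approximated by an operator on the ball of radius $r$ around that site, with error at most $\|A\|g(r)$. The function $g$ decays faster than any power and is independent of $L$ and of the on-site energies \cite{nsy}.

We turn these facts into a relative bound, by the method of Ref.~\cite{bh}. Let $A=\sum_iA_i$, with $A_i$ Hermitian, acting within distance two of $i$, and $\|A_i\|\le a$. Because of the gap, $D_i=W_u^\dagger\bar A_iW_u-\langle A_i\rangle_{\Omega_u}$ annihilates $|M\rangle$. Let $D_i^{(r)}$ be its partial expectation value in the Mott state outside the ball of radius $r$, and let $D_i^{(-1)}=0$. Then $\|D_i-D_i^{(r)}\|\le2ag(r)$. Each difference $D_i^{(r)}-D_i^{(r-1)}$ is Hermitian, acts in the ball, and annihilates the Mott state there. It is therefore bounded by its norm times the number of sites in the ball with $n_j\ne1$. Summing over $r$ and $i$ gives
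\begin{equation}\label{rel}
\pm\big(W_u^\dagger\bar AW_u-\langle A\rangle_{\Omega_u}\big)\le CaQ .
\end{equation}

We apply this first to $A=T_0+sT_1$ and integrate Eq.~(\ref{flow}). The result is
\begin{equation}\label{sand}
G_0-C\bar tQ\le W_1^\dagger G_1W_1-\mathcal E_0(s)\le G_0+C\bar tQ .
\end{equation}
Let $\Psi_N$ be a ground state of $H(s)$, and hence of $G_1$, in the sector $N\ge1$. For $N\le L^d$, use a Fock state with $N$ doubly occupied sites as a trial state in the upper bound. The lower bound then yields
\begin{equation}
(U_2/2-C\bar t\,)\,\langle W_1QW_1^\dagger\rangle_{\Psi_N}\le(U_2/2+C\bar t\,)N .
\end{equation}
Thus $\langle W_1QW_1^\dagger\rangle_{\Psi_N}\le2N$ for small $\eta$. For $N>L^d$ the same bound is trivial. In an eigenstate of $G_1$ the operators $A$ and $\bar A$ have equal expectation values, so Eq.~(\ref{rel}) at $u=1$ implies
\begin{equation}\label{lip}
|\langle A\rangle_{\Psi_N}-\langle A\rangle_{\Omega_1}|\le CaN .
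\end{equation}

It remains to estimate the derivative $\partial_s\mathcal E_N=\langle T_1\rangle$, which exists for almost all $s$. Every hop in $T_1$ changes $V$ by at least $3U_2/4$ in modulus. Dividing each matrix element by this change, we can write $T_1=[V,Y]$, where $Y$ is a sum of anti-Hermitian bond terms of norm at most $Ct_h/U_2$. In any eigenstate of $H(s)$ we have $\langle[H(s),Y]\rangle=0$, and therefore
\begin{equation}
\langle T_1\rangle=\langle[Y,T_0+sT_1]\rangle .
\end{equation}
The operator on the right is of the form $\sum_iA_i$ with $a\le C\bar t\,t_h/U_2$. By (\ref{lip}), $|\partial_s(\mathcal E_N-\mathcal E_0)|\le CN\bar t\,t_h/U_2$ for every $N\ge1$. Integrating over $s$ and using (\ref{szero}) proves (\ref{full}).

\section{Conclusion and Outlook}

We have shown that the continuous transition from the Mott insulator to a superfluid of extended pairs, predicted in Ref.~\cite{dutta}, does not occur. The pairs exist, with the exact binding condition (\ref{bind}). However, the occupation-dependent tunneling that binds them binds a dense liquid more strongly. Without holes this is true throughout the bond-centered and resonant regimes, and it remains true in the full model at sufficiently large $U_2$. In the second-order approximation on the cubic lattice, the binding energy per particle at the true boundary is at least $9/5$ times that of a pair. The Mott plateau thus ends at a lower chemical potential than the two-particle spectrum would suggest.

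Some questions remain. Our bounds point to a first-order transition into a self-bound superfluid of single particles, a lattice analogue of the liquid discussed in Ref.~\cite{zwerger}. We have proved a jump of the density only for $z\to\infty$, and we have not determined the long-range order of the dense phase. At finite $z$ the inequalities exclude a dilute gas of pairs, but not one of larger clusters. Also, the constants in (\ref{full}) have not been evaluated, so the effect of holes at a given lattice depth needs a separate calculation. In view of Ref.~\cite{schmidt}, it would be interesting to find out how much off-site repulsion, as is present for dipolar atoms, is needed to stabilize a superfluid of extended pairs.

\end{document}
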